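\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title[Curves on products of abelian varieties]{On the minimal genus of curves generating a non-simple abelian fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{prob}{Main Problem}

\newcommand{\lr}{\longrightarrow}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\gm}{g_{\min}}

\begin{document}
\subjclass[2020]{14H40 (primary), 14K12, 14H30}
\keywords{Curves on abelian varieties, decomposable Jacobians, coverings of curves}

\begin{abstract}
The \emph{minimal genus} $\gm(X)$ of a complex abelian variety $X$ is the least genus of a smooth connected curve whose Jacobian surjects onto $X$. We prove that the product of two very general abelian surfaces has minimal genus $6$. In fact, one of the two factors can be arbitrary, and the minimum is attained by a $(\mathbb{Z}_2)^2$-cover of the line with nine branch points. In the last section we show that the very general product of an elliptic curve and an abelian threefold has minimal genus $7$, the largest possible value in dimension four.
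\end{abstract}
\maketitle

\section{Introduction}
Every abelian variety $X$ is a quotient of a Jacobian, so one can consider the least genus $\gm(X)$ of a smooth connected projective curve $C$ admitting a surjective homomorphism $J(C)\lr X$. This number depends only on the isogeny class of $X$. It equals $\dim X$ when $\dim X\leq 3$, but few exact values are known in higher dimension. Pirola proved that $\gm(X)>n(n-1)/2$ if $X$ is very general of dimension $n\geq 4$ (\cite{Pi95}). For $n=4$ the minimal genus is $7$, and the curves attaining it were studied by Bardelli, Ciliberto and Verra in \cite{BCV95}.

The function $\gm$ is the subject of several problems in the recent list of Engel, Hotchkiss, Kemboi, Marquand, Perry and Schreieder (\cite{EHKMPS}, Section 5). One of the varieties considered there is the product of two independent very general abelian surfaces. Pirola's theorem gives no information about it, because a lower bound for very general abelian varieties need not hold for special ones. This leads to the following

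\begin{prob}
Compute $\gm(X_1\times\cdots\times X_k)$, where the $X_i$ are independent very general abelian varieties of given dimensions.
\end{prob}

The first dimension in which there is something to prove is four. We solve the Main Problem in this dimension whenever the factors are not all elliptic curves.

\begin{thmA}[see Theorem \ref{surfaces}]
Let $S$ be any abelian surface. Then $\gm(A\times S)\leq 6$ for every abelian surface $A$, and equality holds when $A$ is very general. In particular, the product of two independent very general abelian surfaces has minimal genus $6$.
\end{thmA}

\begin{thmB}[see Theorem \ref{threefold}]
Let $(E,A)$ be a very general pair consisting of an elliptic curve and an abelian threefold. Then $\gm(E\times A)=7$.
\end{thmB}

Together with the known value in the first column, this gives
\begin{equation*}
\begin{tabular}{c|c|c|c|c}
dimensions of the factors & $(4)$ & $(1,3)$ & $(2,2)$ & $(1,1,2)$\\
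\hline
$\gm$ & $7$ & $7$ & $6$ & $6$
\end{tabular}
\end{equation*}
We do not determine the minimal genus of a very general product of four elliptic curves; by Theorem A it is $4$, $5$ or $6$.

A count of parameters cannot prove these results. For instance, in the moduli space $\mA_6$ the Jacobians and the varieties isogenous to a product of three surfaces are expected to meet in dimension $15+9-21=3$, whereas the curves of Theorem A form a $6$-dimensional family inside this intersection. Our task is to show that no such excess occurs in smaller genus. We keep an abelian surface $S$ fixed among the factors of $J(C)$ and we look at the induced map $C\lr S$. This map is either birational onto its image or a covering of a curve of smaller genus, and the two possibilities restrict the variation of the other factors in different ways.

Section \ref{background} collects the standard facts that we need. Section \ref{constant} contains the two restrictions just mentioned, Propositions \ref{cubic} and \ref{covers}. The former relies on the symmetry of a cubic form, an instance of the cubic condition of Donagi and Markman (\cite{DM96}). Theorem A is proved in Section \ref{secsurfaces}. In Section \ref{slope} we bound the families in which only an elliptic factor moves, by means of a slope inequality, and in Section \ref{secthreefold} we deduce Theorem B.

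\medskip
\noindent\textbf{Notations and conventions.} We work over $\mathbb{C}$. Curves are smooth, connected and projective, unless they occur as subvarieties or parameter spaces. We write $\mM_g$ and $\mA_n$ for the moduli spaces of curves and of principally polarized abelian varieties, and $\sim$ for isogeny. ``Very general'' means outside a countable union of proper closed subsets. Since $\gm$ is an isogeny invariant, nothing changes if other types of polarization are used.

The base $T$ of a family is smooth, irreducible and quasi-projective. To \emph{shrink} $T$ is to replace it by another such variety which is \'etale over it; we do this freely. The \emph{number of moduli} of a family is the dimension of its image in the relevant moduli space. After shrinking, a family of curves has a section, and a family with no moduli (of curves of genus $\geq 2$, or of polarized abelian varieties) is constant.

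\section{Background on families of curves}\label{background}

\subsection{Decomposed families}

\begin{lemma}\label{dense}
Let $X$ be an abelian variety of dimension $n$. In the moduli space of $n$-dimensional abelian varieties with a polarization of any given type, those isogenous to $X$ are dense.
\end{lemma}
\begin{proof}
All symplectic forms on $\mathbb{Q}^{2n}$ are equivalent, so $X$ is isogenous to a variety with a polarization of the given type. The orbit of its period point under $\mathrm{Sp}_{2n}(\mathbb{Q})$ consists of isogenous varieties. This orbit is dense in the Siegel space, because $\mathrm{Sp}_{2n}(\mathbb{Q})$ is dense in $\mathrm{Sp}_{2n}(\mathbb{R})$.
\end{proof}

\begin{definition}
A family $\mathcal{C}\lr T$ of curves of genus $g\geq 2$ is \emph{effective} if the map $T\lr\mM_g$ has finite fibres. It is \emph{decomposed} if we are given an isogeny from its relative Jacobian to a product of principally polarized abelian schemes, written fibrewise as
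\begin{equation*}
J(C)\sim X_1\times\cdots\times X_k,
\end{equation*}
such that the subspaces $H^1(X_i,\mathbb{Q})\subset H^1(C,\mathbb{Q})$ are pairwise orthogonal for the cup product.
\end{definition}

Both properties pass to subfamilies, and factors may be grouped together. A section of the family provides morphisms $C\lr X_i$. We set $V=H^0(C,K_C)$ and we denote by $V(X_i)\subset V$ the space of forms pulled back from $X_i$, so that $V=\bigoplus V(X_i)$.

\begin{lemma}\label{spread}
Fix $g\geq2$ and a principally polarized abelian variety $S$, possibly zero. Let $M=\mA_{n_1}\times\cdots\times\mA_{n_k}$, and let $M(g)\subset M$ be the set of those $(X_1,\ldots,X_k)$ such that $S\times X_1\times\cdots\times X_k$ is a quotient of the Jacobian of a curve of genus $g$. Then $M(g)$ is a countable union of constructible sets. If one of them is dense, there exists an effective decomposed family of genus $g$ with
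\begin{equation*}
J(C)\sim S\times X_1\times\cdots\times X_k\times W,
\end{equation*}
such that $S$ is constant and $T\lr M$ is dominant with finite fibres.
\end{lemma}
\begin{proof}
The scheme of homomorphisms between two abelian schemes has countably many components, each of finite type. Hence the data consisting of a curve, a point of $M$ and a surjection as above are parametrized by countably many varieties. This proves the first claim.

Suppose that one of these varieties dominates $M$. Passing to a subvariety and shrinking, we obtain $T\lr M$ dominant with finite fibres. The family is effective, since a fixed Jacobian has only countably many principally polarized quotients. At a very general point of $T$ the $X_i$ are simple, pairwise non-isogenous and not isogenous to a factor of $S$. So the subspaces $H^1(S,\mathbb{Q})$, $H^1(X_i,\mathbb{Q})$ are pairwise orthogonal. After shrinking, the orthogonal complement of their sum defines the last factor $W$, which can be taken principally polarized.
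\end{proof}

\subsection{The period map}
Consider a decomposed family and a tangent vector $\xi$ to $T$. Its Kodaira--Spencer class belongs to $H^1(C,T_C)=H^0(C,2K_C)^*$; we denote it again by $\xi$. The derivative of the period map along $\xi$ is the symmetric bilinear form on $V$ given by $(\alpha,\beta)\mapsto\xi(\alpha\beta)$. Up to a constant, this is the cup product of $\nabla_\xi\alpha$ and $\beta$, where $\nabla$ is the Gauss--Manin connection. The $H^1(X_i)$ form pairwise orthogonal subvariations of Hodge structure, therefore
\begin{equation}\label{block}
\xi\big(V(X_i)\cdot V(X_j)\big)=0\qquad\textrm{for } i\neq j.
\end{equation}
Moreover the cup product polarizes each $H^1(X_i)$, so that
\begin{equation}\label{period}
\xi\big(V(X_i)\cdot V(X_i)\big)=0\iff\textrm{the period map of $X_i$ has zero derivative along $\xi$}.
\end{equation}
If the family is effective, the Kodaira--Spencer map is injective at a general point of $T$.

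\subsection{Two bounds on the number of moduli}
By Riemann's existence theorem, a curve has finitely many coverings with given degree and given branch points. Here is a first consequence.

\begin{lemma}\label{elliptic}
Suppose that an effective decomposed family has an elliptic factor $E$. Let $z$ be the number of distinct zeros of a generator of $V(E)$ on the general curve. Then $\dim T\leq z\leq 2g-2$.
\end{lemma}
\begin{proof}
The covering $C\lr E$ has $b$ branch points, with $1\leq b\leq z$, and curves of genus one with $b$ marked points have $b$ moduli.
\end{proof}

The second bound is a form of a lemma of Arbarello and Cornuba (\cite{AC81}).

\begin{lemma}\label{AC}
Let $\Sigma$ be a smooth projective surface on which an abelian variety $G$ acts freely. Consider an effective family $\mathcal{C}\lr T$ and a morphism $\mathcal{C}\lr\Sigma$ whose restriction $\varphi\colon C\lr\Sigma$ to each fibre is birational onto its image. Then for the general fibre
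\begin{equation*}
\dim T+\dim G\leq h^0(C,\;K_C-\varphi^*K_\Sigma-Z),
\end{equation*}
where $Z$ is the divisor of zeros of $d\varphi$.
\end{lemma}
\begin{proof}
Composing with translations we get a family of maps over $T\times G$, that is, a morphism $\Phi\colon\mathcal{C}\times G\lr\Sigma$. A curve in $\Sigma$ is the image of only finitely many of these maps, because the family is effective and $\mathrm{Aut}(C)$ is finite.

Take a tangent vector $\xi$ to $T\times G$ and lift it locally to a vector field $v$ along $C$. The expression $s_\xi=d\varphi\wedge d\Phi(v)$ does not depend on the lift, and it defines a section of $K_C-\varphi^*K_\Sigma$ vanishing on $Z$. Suppose that $\xi\mapsto s_\xi$ is not injective at the general point. Then there is an analytic arc in $T\times G$ everywhere tangent to the kernel of this map. Over such an arc $\Phi$ has rank at most one, so the image curve is constant, a contradiction.
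\end{proof}

\section{Families with a constant abelian surface}\label{constant}
In this section $\mathcal{C}\lr T$ is an effective decomposed family of genus $g$, one of whose factors is a \emph{constant} abelian surface $S$. We set $d=\dim T$. Let $D$ be the normalization of the image of $C\lr S$, let $\pi\colon C\lr D$ be the induced covering and let $R$ be its ramification divisor. After shrinking, the curves $D$ form a family, and $k=\deg\pi$ and $h=g(D)$ are constant. We call $(k,h)$ the \emph{type} of the family. Since $J(D)$ surjects onto $S$ we have $h\geq2$, and the Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
\deg R=2g-2-k(2h-2).
\end{equation}

\begin{proposition}\label{count}
The curves $D$ have at most $h-2$ moduli, and $d\leq h-2+\deg R$. If $k=1$ and $d=g-2$, then the pencil $V(S)$ has no base points on the general curve $C$.
\end{proposition}
\begin{proof}
Let $\mu$ be the number of moduli of $D$. Choose a $\mu$-dimensional subvariety of $T$ over which these curves form an effective family, and apply Lemma \ref{AC} with $\Sigma=G=S$. We obtain
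\begin{equation}\label{severi}
\mu+2\leq h^0(D,K_D-Z)\leq h.
\end{equation}
Once $D$ is fixed, $C$ is determined up to finitely many choices by at most $\deg R$ branch points. This gives the bound on $d$.

If $k=1$ and $d=g-2$, both inequalities in (\ref{severi}) are equalities. As $|K_C|$ is base point free, it follows that $Z=0$. But $Z$ is the base divisor of $V(S)$.
\end{proof}

Using (\ref{RH}), we list the possible types in genus $4,5,6$ and the corresponding upper bounds for $d$:
\begin{equation}\label{table}
\begin{tabular}{c|c|c|c|c|c|c}
$(k,h)$ & $(1,g)$ & $(2,2)$ & $(2,3)$ & $(3,2)$ & $(4,2)$ & $(5,2)$\\
\hline
$g=4$ & $2$ & $2$ & -- & $0$ & -- & --\\
$g=5$ & $3$ & $4$ & $1$ & $2$ & $0$ & --\\
$g=6$ & $4$ & $6$ & $3$ & $4$ & $2$ & $0$
\end{tabular}
\end{equation}
So far the other factors of $J(C)$ have played no role. The next two results take them into account.

\begin{proposition}\label{cubic}
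Assume that $k=1$, $d=g-2$ and $J(C)\sim S\times X\times Y$. Then $X$ has at most $\dim X$ moduli.
\end{proposition}
\begin{proof}
We work at a general point of $T$. By Proposition \ref{count}, a basis of $V(S)$ gives exact sequences
\begin{equation}\label{koszul}
0\lr\mO_C((m-2)K_C)\lr\mO_C((m-1)K_C)^{\oplus2}\lr\mO_C(mK_C)\lr0.
\end{equation}
Denote the connecting homomorphisms for $m=2$ and $m=3$ by
\begin{equation*}
\delta\colon H^0(2K_C)\lr H^1(\mO_C),\qquad \tau\colon H^0(3K_C)\lr H^1(K_C)=\mathbb{C}.
\end{equation*}
The kernel of $\delta$ is $V(S)\cdot V$, which has dimension $2g-1$. So its annihilator $N\subset H^0(2K_C)^*$ has dimension $g-2$. The image of $\delta$ is the kernel of $H^1(\mO_C)\lr H^1(K_C)^{\oplus2}$, namely the annihilator of $V(S)$ under Serre duality.

For $\gamma\in V$ define $\xi_\gamma\in H^0(2K_C)^*$ by $\xi_\gamma(q)=\tau(\gamma q)$. Multiplication by $\gamma$ maps the sequence (\ref{koszul}) for $m=2$ to the one for $m=3$, hence $\xi_\gamma(q)=\gamma\cup\delta(q)$. Thus $\xi_\gamma\in N$, and $\xi_\gamma=0$ if and only if $\gamma\in V(S)$. Comparing dimensions, we see that $\gamma\mapsto\xi_\gamma$ is an isomorphism
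\begin{equation*}
V(X)\oplus V(Y)\stackrel{\cong}{\lr}N.
\end{equation*}

Since $S$ is constant, (\ref{block}) and (\ref{period}) show that the Kodaira--Spencer map takes values in $N$. It is injective and $d=g-2$, so it identifies the tangent space of $T$ with $N$. In particular \emph{every} $\xi_\gamma$ satisfies (\ref{block}). For $\gamma\in V(Y)$ and $\alpha,\beta\in V(X)$ we therefore get
\begin{equation*}
\xi_\gamma(\alpha\beta)=\tau(\alpha\beta\gamma)=\xi_\alpha(\beta\gamma)=0.
\end{equation*}
By (\ref{period}), the differential of the period map of $X$ vanishes on a subspace of dimension $\dim Y$. So its rank is at most $g-2-\dim Y=\dim X$.
\end{proof}

\begin{proposition}\label{covers}
Assume that $h=2$, that $k$ is prime and that $J(C)\sim S\times E\times Y$, where $E$ is an elliptic curve, not necessarily constant. Then $d\leq h^0(C,R)$ for the general curve $C$.
\end{proposition}
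\begin{proof}
By Proposition \ref{count} we may suppose that $D$ is constant. Notice that $V(S)=\pi^*H^0(D,K_D)$, since the first space is contained in the second and both have dimension $2$. Consider the map $\varphi\colon C\lr D\times E$. Its degree onto the image divides $k$. If it were $k$, then $C\lr E$ would factor through $\pi$, which is impossible because $V(E)\not\subset V(S)$. So $\varphi$ is birational onto its image. Moreover
\begin{equation*}
K_C-\varphi^*K_{D\times E}=K_C-\pi^*K_D=R.
\end{equation*}

Through a general point $t\in T$ there passes an irreducible subvariety $U$, of dimension at least $d-1$, along which $E$ has no moduli. After shrinking $U$, we can apply Lemma \ref{AC} with $\Sigma=D\times E$ and $G=E$. It gives $(d-1)+1\leq h^0(C,R)$ at the general point of $U$. By semicontinuity the same inequality holds at $t$.
\end{proof}

When $k=2$ the right-hand side is easily computed. Write $\pi_*\mO_C=\mO_D\oplus\eta^{-1}$, so that the branch divisor belongs to $|2\eta|$ and $\mO_C(R)=\pi^*\eta$. For type $(2,2)$ the projection formula and (\ref{RH}) give
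\begin{equation}\label{double}
h^0(C,R)=1+h^0(D,\eta),\qquad\deg\eta=g-3.
\end{equation}

\section{The product of two abelian surfaces}\label{secsurfaces}

\begin{theorem}\label{surfaces}
Let $S$ be an abelian surface. Then $\gm(A\times S)\leq6$ for every abelian surface $A$, and $\gm(A\times S)=6$ for very general $A\in\mA_2$.
\end{theorem}

We first construct the curves, then we exclude the smaller values of the genus.

\subsection{The construction}
By Lemma \ref{dense} there are curves $C_1$, $C_2$ of genus $2$ with $A\sim J(C_1)$ and $S\sim J(C_2)$. Let $\Lambda_1,\Lambda_2\subset\mathbb{P}^1$ be the branch loci of their hyperelliptic maps. Fix three points of $\Lambda_2$; there are $120$ projectivities taking them into $\Lambda_1$. If all of these took $\Lambda_2$ onto $\Lambda_1$, then $\Lambda_1$ would have a transitive stabilizer of order $120$ in $\mathrm{PGL}_2(\mathbb{C})$. The subgroup fixing one point of $\Lambda_1$ would be cyclic of order $20$ and would act faithfully on the other five, which is absurd. So we may assume
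\begin{equation*}
\Lambda_1\neq\Lambda_2,\qquad r:=|\Lambda_1\cup\Lambda_2|\leq9.
\end{equation*}

Assign to each point of $\Lambda_1\cup\Lambda_2$ an element of $(\mathbb{Z}_2)^2$, as follows:
\begin{equation*}
(1,0)\ \textrm{ on }\Lambda_1\setminus\Lambda_2,\qquad(0,1)\ \textrm{ on }\Lambda_2\setminus\Lambda_1,\qquad(1,1)\ \textrm{ on }\Lambda_1\cap\Lambda_2.
\end{equation*}
These $r$ elements generate the group and add up to zero. By Riemann's existence theorem they are the local monodromies of a connected $(\mathbb{Z}_2)^2$-cover $C\lr\mathbb{P}^1$, whose genus is $r-3\leq6$. The quotient of $C$ by the kernel of the $i$-th coordinate is the double cover branched over $\Lambda_i$, that is, $C_i$. The forms pulled back from $C_1$ and from $C_2$ lie in different eigenspaces of $H^0(C,K_C)$. Hence $J(C)\lr J(C_1)\times J(C_2)$ is surjective, and $\gm(A\times S)\leq6$.

\subsection{The lower bound}
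We may suppose that $S$ is principally polarized. If the second assertion of Theorem \ref{surfaces} is false, Lemma \ref{spread} yields an effective decomposed family of genus $g\in\{4,5\}$ with
\begin{equation*}
J(C)\sim S\times A\times W,\qquad\dim W=g-4,\qquad d=\dim T=3,
\end{equation*}
where $S$ is constant and $A$ has $3$ moduli. Table (\ref{table}) excludes $g=4$. So $g=5$, the factor $W$ is an elliptic curve, and the table leaves two possibilities.

\medskip\noindent\textbf{Case 1.} The type is $(1,5)$. Then $d=g-2$, and by Proposition \ref{cubic} the surface $A$ has at most $2$ moduli, a contradiction.

\medskip\noindent\textbf{Case 2.} The type is $(2,2)$. Proposition \ref{covers}, applied with $E=W$, and (\ref{double}) give $h^0(D,\eta)\geq2$. As $\eta$ has degree $2$ and $D$ has genus $2$, we deduce $\eta=K_D$. Now $D$ has no moduli, and $C$ is determined by $D$ and by the branch divisor, which moves in $|2K_D|\cong\mathbb{P}^2$. Hence $d\leq2$, again a contradiction.

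\medskip
Theorem \ref{surfaces} is now proved.

\begin{corollary}
If $(A,B)\in\mA_2\times\mA_2$ and $(A,E_1,E_2)\in\mA_2\times\mA_1\times\mA_1$ are very general, then
\begin{equation*}
\gm(A\times B)=\gm(A\times E_1\times E_2)=6.
\end{equation*}
\end{corollary}
\begin{proof}
In both parameter spaces the locus where $\gm\leq5$ is a countable union of constructible sets (Lemma \ref{spread}). If one of them were dense, it would contain a dense open subset of some slice $\mA_2\times\{B\}$ or $\mA_2\times\{(E_1,E_2)\}$. This contradicts Theorem \ref{surfaces}.
\end{proof}

\section{Families with a moving elliptic factor}\label{slope}
For Theorem B we need to know when a curve can move while all the factors of its Jacobian but an elliptic one stay fixed. The estimate below is in the spirit of Xiao's slope inequalities (\cite{Xi87}); the same kind of computation is used for Teichm\"uller curves, see \cite{Mo11}.

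We recall three classical facts about a relatively minimal semistable fibration $f\colon\Sigma\lr B$ of genus $g\geq2$ which is not isotrivial (\cite{Ar71}; \cite{BHPV}, Chapter III). The relative canonical divisor $K_f$ is nef; the number $\chi_f=\deg f_*\omega_{\Sigma/B}$ is positive; and Noether's formula gives
\begin{equation}\label{noether}
K_f^2\leq12\chi_f.
\end{equation}

\begin{proposition}\label{moving}
Consider an effective decomposed family of genus $g$ with $J(C)\sim E\times Y$, where $E$ is an elliptic curve. If $Y$ has fewer than $\dim T$ moduli, then
\begin{equation*}
\dim T\leq28-4g.
\end{equation*}
\end{proposition}
\begin{proof}
Shrink $T$ so that the number $z$ of distinct zeros of a generator of $V(E)$ is constant. By Lemma \ref{elliptic} it suffices to show that $z\leq28-4g$.

By assumption $T$ contains a curve along which $Y$ has no moduli. Restrict the family to this curve, make a finite base change and compactify. We obtain a relatively minimal semistable fibration $f\colon\Sigma\lr B$, not isotrivial, for which $Y$ is constant and the $z$ zeros define distinct sections $\Gamma_1,\ldots,\Gamma_z$. The sheaf $f_*\omega_{\Sigma/B}$ is the Hodge bundle of the semi-abelian model of the relative Jacobian, and in characteristic zero an isogeny induces an isomorphism of Hodge bundles. Therefore
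\begin{equation*}
f_*\omega_{\Sigma/B}=L\oplus\mO_B^{\oplus(g-1)},\qquad\deg L=\chi_f,
\end{equation*}
where the general fibre of $L$ is $V(E)$. The evaluation map $f^*L\lr\omega_{\Sigma/B}$ then gives a numerical equivalence
\begin{equation}\label{canonical}
K_f\equiv\chi_fF+\sum_{i=1}^zm_i\Gamma_i+\Delta,
\end{equation}
where $F$ is a fibre, $m_i\geq1$, and $\Delta$ is an effective divisor contained in fibres.

Intersecting (\ref{canonical}) with $\Gamma_i$ we find $K_f\Gamma_i\geq\chi_f+m_i\Gamma_i^2$. By adjunction $\Gamma_i^2=-K_f\Gamma_i$, hence $K_f\Gamma_i\geq\chi_f/(m_i+1)$. Now we intersect (\ref{canonical}) with the nef divisor $K_f$:
\begin{equation*}
K_f^2\geq\Big(2g-2+\sum_{i=1}^z\frac{m_i}{m_i+1}\Big)\chi_f\geq\Big(2g-2+\frac z2\Big)\chi_f.
\end{equation*}
Since $\chi_f>0$, inequality (\ref{noether}) implies $z\leq28-4g$.
\end{proof}

\section{The product of an elliptic curve and an abelian threefold}\label{secthreefold}

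\begin{theorem}\label{threefold}
If $(E,A)\in\mA_1\times\mA_3$ is very general, then $\gm(E\times A)=7$. No abelian fourfold has a larger minimal genus.
\end{theorem}

The upper bound follows from a known result. A double cover of a curve of genus $3$ branched at four points has genus $7$, and its Prym variety is a fourfold with a polarization of type $(1,2,2,2)$. The resulting Prym map dominates the moduli space of such fourfolds (\cite{BCV95}, \cite{NR95}). By Lemma \ref{dense} its image meets every isogeny class, so $\gm(X)\leq7$ for every abelian fourfold $X$.

Suppose now that the lower bound fails. Lemma \ref{spread} gives an effective decomposed family of genus $g\in\{4,5,6\}$ with
\begin{equation*}
J(C)\sim E\times A\times W,\qquad\dim W=g-4,\qquad\dim T=7.
\end{equation*}
We examine the three values of $g$ in turn.

\begin{proposition}
The cases $g=4$ and $g=5$ do not occur.
\end{proposition}
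\begin{proof}
If $g=4$, Lemma \ref{elliptic} gives $\dim T\leq6$. If $g=5$, then $W$ is an elliptic curve and the surface $S=E\times W$ has at most $2$ moduli. So $S$ is constant on a subfamily of dimension at least $5$, which is forbidden by (\ref{table}).
\end{proof}

\begin{proposition}
The case $g=6$ does not occur.
\end{proposition}
\begin{proof}
Here $W$ is an abelian surface. Let $U$ be an irreducible component of a general fibre of its moduli map $T\lr\mA_2$. Then $d=\dim U\geq4$, and after shrinking $U$ we can apply the results of Section \ref{constant} with $S=W$. By (\ref{table}) the type is $(2,2)$, $(3,2)$ or $(1,6)$.

\medskip\noindent\textbf{Case 1.} The type is $(2,2)$. Then $\eta$ has degree $3$ on a curve of genus $2$, so $h^0(D,\eta)=2$ and (\ref{double}) gives $h^0(C,R)=3$. Proposition \ref{covers} implies $d\leq3$, a contradiction.

\medskip\noindent\textbf{Case 2.} The type is $(3,2)$. Then $R$ has degree $4$, and it is special because $K_C-R=\pi^*K_D$. By Clifford's theorem $h^0(C,R)\leq3$, and Proposition \ref{covers} again implies $d\leq3$.

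\medskip\noindent\textbf{Case 3.} By the previous cases, the type is $(1,6)$ for every such $U$. Then $d=4=g-2$ by (\ref{table}), and Proposition \ref{cubic} shows that $A$ has at most $3$ moduli along $U$. Since $W$ has at most $3$ moduli along $T$, the product $Y=A\times W$ has at most $6$ moduli along $T$. We can therefore apply Proposition \ref{moving} to the whole family, and we get $7=\dim T\leq28-24=4$, which is absurd.
\end{proof}

The two propositions establish the lower bound, and Theorem \ref{threefold} follows.

\end{document}
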